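\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ppi}{{\boldsymbol{\pi}}}
\newcommand{\ggamma}{{\boldsymbol{\gamma}}}
\newcommand{\ttau}{{\boldsymbol{\tau}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\from}{\colon}
\newcommand{\br}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

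\title{Entropy over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
Leinster proved that for probability distributions over $\Z/p\Z$, the chain
rule determines entropy up to a constant.  We extend this characterization
to every ring, and to a class of semirings that includes the nonnegative
reals: each solution of the chain rule, with values in any module, is a
linear image of one universal entropy.  Symmetry is not assumed.  We then
find the exact range of the uniqueness phenomenon.  The module of universal
entropies over a commutative ring is free of rank one if and only if the
ring is a finite product of perfect rings of prime characteristic.
Finally, we list all the solutions modulo an arbitrary integer and over the
$p$-adic integers, and all the continuous solutions over the $p$-adic
numbers.
\end{abstract}

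\tableofcontents

\section{Introduction}

The formula for Shannon entropy involves a logarithm, but the equation that
characterizes it involves only addition and multiplication.  That equation
can therefore be posed over any ring.  Here we solve it in that generality.

A \demph{distribution} over a ring $R$ is a list $\ppi = (\pi_1, \ldots,
\pi_n)$ of elements of $R$ with sum $1$.  Given also distributions
$\ggamma^i = (\gamma^i_1, \ldots, \gamma^i_{k_i})$ for $1 \leq i \leq n$,
put
\[
\ppi \circ (\ggamma^1, \ldots, \ggamma^n)
=
(\pi_1\gamma^1_1, \ldots, \pi_1\gamma^1_{k_1}, \ \ldots, \
\pi_n\gamma^n_1, \ldots, \pi_n\gamma^n_{k_n}).
\]
A function $I$ from distributions to an $R$-module satisfies the
\demph{chain rule} if
\begin{equation}
\label{eq:chain}
I\bigl(\ppi \circ (\ggamma^1, \ldots, \ggamma^n)\bigr)
=
I(\ppi) + \sum_{i = 1}^n \pi_i I(\ggamma^i)
\end{equation}
for all $\ppi, \ggamma^1, \ldots, \ggamma^n$.  We call any such function an
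\demph{entropy}.

For ordinary probability distributions, the continuous real-valued
entropies are the multiples of Shannon's, a result that goes back to
Faddeev~\cite{Fadd}.  Developing an idea of Kontsevich~\cite{Kont},
Leinster (\cite{Lein}, Theorem~5.1) proved the analogous statement for
$\Z/p\Z$: the $\Z/p\Z$-valued entropies are the multiples of
\[
H_p(\ppi) = \frac{1}{p}\Bigl(1 - \sum a_i^p\Bigr) \bmod p,
\]
where the $a_i$ are integer lifts of the $\pi_i$.  He raised the
possibility of a theory over other fields, the $p$-adic numbers in
particular.

The difficulty over a general ring is that one cannot condition.  Over a
field, a block of adjacent entries with nonzero sum can be divided by that
sum, and the chain rule then breaks the distribution into smaller ones.  But
over $\Z[a, b]$, for instance, the distribution $(a, b, 1 - a - b)$ has no
nontrivial decomposition at all.  Our method is to embed a distribution in
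a \emph{larger} one that can be decomposed in two overlapping ways.  No
division is needed except by units, and over a ring the unit $1$ is enough.

The answer is as follows.  Let $\Z R$ be the ring of formal integer
combinations of symbols $[a]$ ($a \in R$), with $[a][b] = [ab]$ and $[0] =
0$, and let $J$ be the kernel of the evaluation map $\Z R \to R$.  The
\demph{universal entropy} of $\ppi$ is
\[
H_R(\ppi) = 1 - \sum [\pi_i] \ \in \ E(R) = J/J^2
\]
(Section~\ref{sec:univ}).  Our main result, Theorem~\ref{thm:main}, states
that \emph{over any ring $R$, commutative or not, a function with values in
a module $M$ satisfies the chain rule if and only if it is $\phi \circ H_R$
for a linear map $\phi \from E(R) \to M$, which is then unique.}  The
theorem also holds for every semiring in which each element is a summand of
a unit, so it covers ordinary probability too.  For unrestricted semirings
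it is false.

The theorem turns questions about entropy into questions about the
square-zero extension $\Z R/J^2 \to R$, and Section~\ref{sec:formulas}
explains how to extract formulas from it.  We then ask over which
commutative rings entropy is unique (Section~\ref{sec:unique}).  If values
in all modules are allowed, the answer is: exactly the finite products of
perfect rings of prime characteristic.  Leinster's statement, taken
literally, concerns only $R$-valued entropies.  Among commutative Artinian
rings, which include all fields and all finite commutative rings, it holds
exactly for the finite products of perfect fields of positive
characteristic.

Where uniqueness fails, the solutions can often still be listed.  Over
$\Z/p^k\Z$ with $k \geq 2$ there are exactly $p^{2k - 2}$ scalar-valued
entropies, each given by an explicit formula, and this settles the case of
an arbitrary modulus (Section~\ref{sec:mod}).  Over $\Q_p$, the continuous
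entropies are the linear combinations of
\[
-\sum \pi_i \log \pi_i
\qquad\text{and}\qquad
\sum \pi_i v_p(\pi_i),
\]
where $\log$ and $v_p$ are the $p$-adic logarithm and valuation.  Over
$\Z_p$ the corresponding result needs no continuity hypothesis
(Section~\ref{sec:padic}).

\paragraph{Related work}
Over fields, much is known about the symmetric two-variable form of the
problem.  Jessen, Karpf and Thorup~\cite{JKT} showed that symmetric
homogeneous cocycles over a field of characteristic $0$ come from maps
satisfying the Leibniz rule.  Cathelineau computed the vector space
presented by the corresponding four-term equation in
characteristic~$0$~\cite{Cath88}, and obtained a one-dimensional space of
solutions over perfect fields of characteristic $p$ (\cite{Cath11}; we rely
on the account in Im and Khovanov~\cite{ImKh}).  See also Elbaz-Vincent and
Gangl~\cite{EVG}.  Thus Proposition~\ref{propn:fields} below, on fields, is
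largely a reformulation of known results.  The contribution of the present
work is to pass from fields to all rings, starting from the chain rule
alone.

The rings $\Z R/J^n$ were studied by Cuntz and Deninger~\cite{CuDe}, who
identified them with truncated Witt rings when $R$ is perfect.  In
particular, the isomorphism $J/J^2 \cong R$ for perfect $R$ is theirs.
Theorem~\ref{thm:perfect} supplies the converse.

The conclusion of our key lemma, Lemma~\ref{lemma:local}, is a form of what
information theorists call the branching property.  Its consequences were
studied by Ng~\cite{Ng} and Ebanks~\cite{Eban}, who take it as an axiom.
Here it has to be proved.

\paragraph{Conventions}
Rings have a multiplicative identity, modules are left modules, and $p$ and
$\ell$ are primes.  Terms such as $\pi_i \log \pi_i$ are read as $0$ when
$\pi_i = 0$.

\section{The universal entropy}
\label{sec:univ}

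A \demph{rig}, or semiring, is defined like a ring but without additive
inverses; we require $0a = 0 = a0$.  A rig $S$ has \demph{enough units} if
for every $a \in S$ there is some $b \in S$ such that $a + b$ has a
two-sided multiplicative inverse.  Every ring has enough units (take $b = 1
- a$).  So does $A \cap [0, \infty)$ for any subring $A \subseteq \R$ with a
unit greater than $1$.

Write $S^\pm$ for the ring obtained from $S$ by additive group completion,
so that $S^\pm = S$ when $S$ is a ring.  By an \demph{$S$-module} we mean
an $S^\pm$-module.  Distributions over $S$ and their composites are defined
as in the Introduction.  We write $\Pi_n(S)$ for the set of distributions
of length $n$, and $\Ent(S, M)$ for the group of sequences $(I \from
\Pi_n(S) \to M)_{n \geq 1}$ satisfying~\eqref{eq:chain}.

Let $\Z S$ be the free abelian group on symbols $[a]$ for $a \in S
\setminus \{0\}$.  Put $[0] = 0$, and make $\Z S$ a ring by $[a][b] = [ab]$.
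Let $J$ be the kernel of the surjective homomorphism $\Z S \to S^\pm$ given
by $[a] \mapsto a$.  By the universal property of group completion, $J$ is
generated as an abelian group by the elements
\[
\br{a}{b} = [a + b] - [a] - [b].
\]

\begin{defn}
Put $\widetilde{S} = \Z S/J^2$ and $E(S) = J/J^2$.  The \demph{universal
entropy} of $\ppi \in \Pi_n(S)$ is
\[
H_S(\ppi) = 1 - \sum_{i = 1}^n [\pi_i] \in E(S).
\]
\end{defn}

Thus $E(S)$ is a square-zero ideal of $\widetilde{S}$ with quotient
$S^\pm$.  It is an $S$-module, $s \in S$ acting as left multiplication by
$[s]$; in particular, $s\br{a}{b} = \br{sa}{sb}$.  An integer $m$, regarded
as an element of $\widetilde{S}$, means $m[1]$.  This usually differs from
$[m]$.

\begin{propn}
\label{propn:chain}
$H_S$ satisfies the chain rule.
\end{propn}

\begin{proof}
In $\Z S$ we have
\[
1 - \sum_{i, j} [\pi_i \gamma^i_j]
=
\Bigl(1 - \sum_i [\pi_i]\Bigr)
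+ \sum_i [\pi_i] \Bigl(1 - \sum_j [\gamma^i_j]\Bigr).
\qedhere
\]
\end{proof}

\begin{example}
For $S = \Z/p\Z$, there is a ring homomorphism $\widetilde{S} \to \Z/p^2\Z$
sending $[a]$ to the $p$th power of any lift of $a$.  It carries
$H_S(\ppi)$ to $pH_p(\ppi)$.
\end{example}

\begin{lemma}
\label{lemma:product}
If $R = R_1 \times R_2$ is a product of rings then $E(R) \cong E(R_1)
\times E(R_2)$ as $R$-modules.
\end{lemma}

\begin{proof}
The element $1 - [(1, 0)] - [(0, 1)]$ of $\widetilde{R}$ is an idempotent
in a square-zero ideal, so is $0$.  Hence $[(a, b)] = [(a, 0)] + [(0, b)]$.
The additive maps $[a] \mapsto [(a, 0)]$ and $[b] \mapsto [(0, b)]$ preserve
products and the ideals $J$, so they induce maps $\widetilde{R}_i \to
\widetilde{R}$.  Their sum is inverse to the natural homomorphism
$\widetilde{R} \to \widetilde{R}_1 \times \widetilde{R}_2$.  Now take the
kernels of the maps to $R$.
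\end{proof}

\section{The characterization theorem}
\label{sec:char}

\begin{thm}
\label{thm:main}
Let $S$ be a ring, or more generally a rig with enough units.  Let $M$ be
an $S$-module and $(I \from \Pi_n(S) \to M)_{n \geq 1}$ a sequence of
functions.  The following are equivalent:
\begin{enumerate}
\item $I$ satisfies the chain rule;
\item $I = \phi \circ H_S$ for some linear map $\phi \from E(S) \to M$.
\end{enumerate}
The map $\phi$ is unique, so that $\Ent(S, M) \cong \Hom_S(E(S), M)$.
\end{thm}

Proposition~\ref{propn:chain} shows that (ii) implies (i).  \emph{Until the
end of the proof}, fix $I \in \Ent(S, M)$.  We may assume that $S \neq 0$.
The chain rule for $(1) \circ ((1))$ gives $I(1) = 0$.

A \demph{word} is a finite list of elements of $S$, possibly the empty list
$\varnothing$.  We write $vw$ for the concatenation of words, $|w|$ for the
sum of the entries of $w$, and $s \cdot w$ for the word obtained by
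multiplying each entry on the left by $s$.  A word $w$ is \demph{full} if
$|w|$ is a unit.  Since $S$ has enough units, any word can be made full by
appending an entry.  Extend $I$ to full words by
\[
I(w) = |w| \, I\bigl(|w|^{-1} \cdot w\bigr).
\]

\begin{lemma}
\label{lemma:subst}
Let $x$ and $y$ be words.
\begin{enumerate}
\item If $s \in S$, the word $x(s)y$ is full and $\ggamma$ is a
distribution, then
\[
I\bigl(x (s \cdot \ggamma) y\bigr) = I\bigl(x(s)y\bigr) + sI(\ggamma).
\]
\item If $w$, $w'$ and $xwy$ are full and $|w| = |w'|$, then
\[
I(xwy) - I(xw'y) = I(w) - I(w').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $u = |x(s)y|$.  Compose the distribution $u^{-1} \cdot
(x(s)y)$ with $\ggamma$ at the entry $u^{-1}s$ and with $(1)$ at the other
entries.  Apply the chain rule and multiply on the left by $u$.  For (ii),
take $s = |w|$ and $\ggamma = s^{-1} \cdot w$ in (i) to get $I(xwy) =
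I(x(s)y) + I(w)$, and subtract the same equation for $w'$.
\end{proof}

The central step is to show that the effect of replacing one subword by
another of the same sum does not depend on its surroundings, even when that
sum is not a unit.

\begin{lemma}[Locality]
\label{lemma:local}
Let $v$ and $v'$ be words with $|v| = |v'|$.  Then
\[
D(x, y) = I(xvy) - I(xv'y)
\]
has the same value for all pairs of words $(x, y)$ such that $xvy$ is full.
\end{lemma}

\begin{proof}
Call $(x, y)$ \emph{admissible} if $xvy$ is full, and call any pair of the
form $(x_1 x, y y_1)$ an \emph{enlargement} of $(x, y)$.  By
Lemma~\ref{lemma:subst}(ii) with $w = xvy$ and $w' = xv'y$, the value of
$D$ on an admissible pair equals its value on any admissible enlargement.
Every pair has an admissible enlargement.  Hence $D$ agrees on any two
admissible pairs that have a common enlargement.

Now let $(x, y)$ and $(x', y')$ be admissible.  Since addition in $S$ is
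commutative, all four of the pairs
\[
(x, y), \qquad (yx, \varnothing), \qquad (\varnothing, y'x'), \qquad
(x', y')
\]
are admissible.  Consecutive pairs in this list have the common
enlargements
\[
(yx, y), \qquad (yx, y'x'), \qquad (x', y'x'),
\]
respectively.  So $D(x, y) = D(x', y')$.
\end{proof}

Write $\Delta(v, v')$ for this common value.  For a distribution $\ppi$, we
have $\Delta(\ppi, (1)) = I(\ppi)$.

\begin{lemma}
\label{lemma:delta}
Suppose that $|v| = |v'| = |v''|$ and $|w| = |w'|$, and let $s \in S$.
Then:
\begin{enumerate}
\item $\Delta(v, v) = 0$ and $\Delta(v, v') + \Delta(v', v'') = \Delta(v,
v'')$;
\item $\Delta(vw, v'w') = \Delta(v, v') + \Delta(w, w')$;
\item $\Delta(s \cdot v, s \cdot v') = s\Delta(v, v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate.  Locality gives $\Delta(vw, v'w) = \Delta(v, v')$
and $\Delta(v'w, v'w') = \Delta(w, w')$, and adding these proves (ii).

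For (iii), choose $y$ such that $u = |vy|$ is a unit, then choose $z$ such
that $(su)z$ is full.  Lemma~\ref{lemma:subst}(i), applied to the entry
$su$ and the distribution $u^{-1} \cdot (vy)$, gives
\[
I\bigl((s \cdot v)(s \cdot y)z\bigr) = I\bigl((su)z\bigr) + sI(vy).
\]
Subtract the same equation for $v'$.
\end{proof}

Next we deduce symmetry.  The argument is modelled on the familiar proof
that addition in a ring must be commutative, in which $(1 + 1)(a + b)$ is
expanded in two ways.  For a word $v$, write $[v] = \sum [v_i] \in \Z S$.

\begin{lemma}[Symmetry]
\label{lemma:sym}
If $[v] = [v']$ then $\Delta(v, v') = 0$.
\end{lemma}

\begin{proof}
The hypothesis says that $v$ and $v'$ differ only by reordering and by zero
entries.  By Lemma~\ref{lemma:delta}(i) and~(ii), it is enough to show that
$\Delta((0), \varnothing) = 0$ and $\Delta((a, b), (b, a)) = 0$.  The first
equation is Lemma~\ref{lemma:delta}(iii) with $s = 0$.

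For the second, put $c(a, b) = \Delta((a, b), (a + b))$, so that $c(sa, sb)
= s\,c(a, b)$.  Merging the first two entries, then the last two, then the
two that remain, we obtain
\begin{align*}
\Delta\bigl((a, a, b, b), (2a + 2b)\bigr)
&= c(a, a) + c(b, b) + c(2a, 2b), \\
\Delta\bigl((a, b, a, b), (2a + 2b)\bigr)
&= c(a, b) + c(a, b) + c(a + b, a + b).
\end{align*}
Both right-hand sides equal $(a + b)\,c(1, 1) + 2c(a, b)$.  Therefore
\[
0 = \Delta\bigl((a, a, b, b), (a, b, a, b)\bigr)
= \Delta\bigl((a, b), (b, a)\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements $[v'] - [v]$ with $|v| = |v'|$ form a subgroup of $J$
containing every $\br{a}{b}$, so they exhaust $J$.  Define $\phi \from J
\to M$ by
\[
\phi\bigl([v'] - [v]\bigr) = \Delta(v, v').
\]
This is well-defined: if $[v'] - [v] = [w'] - [w]$ with $|w| = |w'|$, then
$[vw'] = [v'w]$, so by Lemmas~\ref{lemma:sym} and~\ref{lemma:delta},
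\[
0 = \Delta(vw', v'w) = \Delta(v, v') - \Delta(w, w').
\]
By Lemma~\ref{lemma:delta}(ii) and~(iii), $\phi$ is $\Z S$-linear.  Since
$J$ acts as zero on $M$, it follows that $\phi(J^2) = 0$.  So $\phi$
induces a linear map $E(S) \to M$, and $\phi(H_S(\ppi)) = \Delta(\ppi, (1))
= I(\ppi)$.

For uniqueness, let $|v| = |v'|$ and choose $y$ such that $u = |vy|$ is a
unit.  Then in $E(S)$,
\[
[v'] - [v]
=
uH_S\bigl(u^{-1} \cdot (vy)\bigr) - uH_S\bigl(u^{-1} \cdot (v'y)\bigr).
\]
Hence the values of $H_S$ generate the module $E(S)$.
\end{proof}

In particular, every entropy over a rig with enough units is unchanged by
permuting its arguments or deleting zeros.  The next two examples show that
this conclusion, and with it the theorem, depends on the hypotheses on both
$S$ and $M$.

\begin{example}
Let $S$ be the subrig of $\Z[\varepsilon]/(\varepsilon^2)$ consisting of
the elements $a + b\varepsilon$ with $a \geq 0$, and let $a + b\varepsilon$
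act on $M = \Z$ as $a$.  In a distribution $\ppi$ over $S$, exactly one
entry $\pi_i$ has nonzero constant term.  Let $I(\ppi)$ be the coefficient
of $\varepsilon$ in $\pi_1 + \cdots + \pi_{i - 1}$.  Then $I(\ppi \circ
(\ggamma^1, \ldots, \ggamma^n)) = I(\ppi) + I(\ggamma^i)$, which is the
chain rule.  But $I(\varepsilon, 1 - \varepsilon) = 1$ and $I(1 -
\varepsilon, \varepsilon) = 0$.
\end{example}

\begin{example}
It is not enough for $S$ to act on $M$ multiplicatively.  Over
$\mathbb{C}$, the asymmetric function $\sum_{i < j} \pi_i \overline{\pi_j}$
satisfies~\eqref{eq:chain} with the coefficients $\pi_i$ replaced by $\pi_i
\overline{\pi_i}$.
\end{example}

\section{Derivations and polynomials}
\label{sec:formulas}

\emph{From now on, all rings and rigs are commutative.}  There are two
standard sources of formulas for entropy, and we relate each of them to
$E(S)$.

A \demph{nonlinear derivation} is a function $\partial \from S \to M$, not
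necessarily additive, such that $\partial(ab) = a\partial(b) +
b\partial(a)$.  It satisfies $\partial(0) = \partial(1) = 0$, and $u
\mapsto u^{-1}\partial(u)$ is a group homomorphism $S^\times \to M$.
Expanding $\partial(\pi_i\gamma^i_j)$ shows that
\[
H_\partial(\ppi) = \sum \partial(\pi_i)
\]
is an entropy.  Over a ring, $H_\partial = 0$ if and only if $\partial$ is
additive, as one sees by comparing $(a, b, 1 - a - b)$ with $(a + b, 1 - a
- b)$.

\begin{lemma}
\label{lemma:split}
Let $N$ be a submodule of $E(S)$ such that $\widetilde{S}/N \to S^\pm$ has
a section that is a ring homomorphism.  If $\phi \from E(S) \to M$ is
linear and $\phi(N) = 0$, then $\phi \circ H_S = H_\partial$ for some
nonlinear derivation $\partial \from S \to M$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the section, and put $d(a) = \sigma(a) - [a] \in E(S)/N$.
Since $d(a)d(b) = 0$, expanding $[ab] = (\sigma(a) - d(a))(\sigma(b) -
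d(b))$ gives $d(ab) = a\,d(b) + b\,d(a)$.  Also $\sum d(\pi_i) = 1 - \sum
[\pi_i]$.  Take $\partial = \phi \circ d$.
\end{proof}

The second source is the polynomial
\[
h(x_1, \ldots, x_n)
=
\frac{1}{p}\Bigl( \Bigl(\sum x_i\Bigr)^p - \sum x_i^p \Bigr)
\in \Z[x_1, \ldots, x_n],
\]
which is familiar from the addition of Witt vectors and is analysed in
Sections~8 and~9 of~\cite{Lein}.  If $pR = 0$ then the element $p$ of
$\widetilde{R}$ lies in $E(R)$.

\begin{lemma}
\label{lemma:theta}
Let $R$ be a ring with $pR = 0$.  There is an additive map $\theta \from
E(R) \to R$ such that
\[
\theta(H_R(\ppi)) = h(\ppi), \qquad
\theta(a\xi) = a^p\theta(\xi), \qquad
\theta(p) = 1
\]
for all distributions $\ppi$, all $a \in R$ and all $\xi \in E(R)$.
Moreover, $\theta$ is surjective.
\end{lemma}

\begin{proof}
The identity of integer polynomials
\[
h\bigl((x_i y_{ij})_{i, j}\bigr)
=
h\Bigl(\bigl(x_i {\textstyle\sum_j} y_{ij}\bigr)_i\Bigr)
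+ \sum_i x_i^p \, h\bigl((y_{ij})_j\bigr)
\]
is evident after multiplication by $p$.  So $h$ is an entropy with values
in the module $R$ on which $a$ acts as $a^p$, and Theorem~\ref{thm:main}
provides $\theta$ with the first two properties.  On the distribution $(1,
\ldots, 1)$ of length $p + 1$, the value of $H_R$ is $-p$ and that of $h$
is $-1$.  Hence $\theta(p) = 1$.

For any $a_1, \ldots, a_n \in R$ with sum $s$, the image of $\theta$
contains
\[
h(a_1, \ldots, a_n, 1 - s) - h(s, 1 - s) = h(a_1, \ldots, a_n).
\]
The only term of $h(x_1, \ldots, x_p)$ that involves all $p$ variables is
$(p - 1)!\,x_1 \cdots x_p$.  By inclusion-exclusion, the image of $\theta$
therefore contains
\[
\sum_{\varnothing \neq A \subseteq \{1, \ldots, p\}}
(-1)^{p - \#A} \, h\bigl((a_i)_{i \in A}\bigr)
=
(p - 1)!\, a_1 \cdots a_p
\]
for all $a_1, \ldots, a_p \in R$.  Every element of $R$ has this form.
\end{proof}

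Over a field, these two sources account for everything
(compare~\cite{JKT,Cath88,Cath11}).  For a field $K$ of characteristic $p$,
choose a $K^p$-linear projection of $K$ onto $K^p$, and let $\rho \from K
\to K$ be its composite with the $p$th root map.  If $K$ is perfect then
$\rho(a) = a^{1/p}$.

\begin{propn}
\label{propn:fields}
Let $K$ be a field and $M$ a $K$-vector space.  The $M$-valued entropies
over $K$ are exactly the functions
\[
I(\ppi) =
\begin{cases}
\sum \pi_i \lambda(\pi_i) & \text{in characteristic } 0, \\
\sum \pi_i \lambda(\pi_i) + \rho(h(\ppi))\,m
& \text{in characteristic } p,
\end{cases}
\]
where $\lambda \from K^\times \to M$ is a group homomorphism and $m \in M$.
\end{propn}

\begin{proof}
The nonlinear derivations on $K$ are the maps $a \mapsto a\lambda(a)$, and
in characteristic $p$ the map $\rho\theta \from E(K) \to K$ is linear.  So
the functions listed are entropies.

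Conversely, let $I = \phi \circ H_K$.  We use the fact that $K$ is formally
smooth over its prime field $F$: any surjection of commutative $F$-algebras
onto $K$ with square-zero kernel has a section that is a ring homomorphism
(\cite{Mats}, Theorems~26.3 and~26.9).  In characteristic $0$, the nonzero
integers are units of $\widetilde{K}$, being units modulo a square-zero
ideal.  So $\widetilde{K}$ is a $\Q$-algebra and Lemma~\ref{lemma:split}
applies with $N = 0$.  In characteristic $p$, it applies with $N$ the span
of $p \in E(K)$.  Putting $m = \phi(p)$, the linear map $\xi \mapsto
\phi(\xi) - \rho(\theta(\xi))m$ vanishes on $N$, and the result follows.
\end{proof}

It will be useful to have a supply of test distributions.  For a prime
$\ell$, let
\[
\ttau_\ell = (\ell, \underbrace{-1, \ldots, -1}_{\ell - 1}).
\]

\begin{lemma}
\label{lemma:char0}
Let $R \to K$ be a homomorphism from a ring to a field of characteristic
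$0$.  Then $\Ent(R, K)$ is infinite-dimensional over $K$.
\end{lemma}

\begin{proof}
Since the additive group of $K$ is divisible, each valuation $v_\ell \from
\Q^\times \to \Z$ extends to a homomorphism $\lambda_\ell \from K^\times
\to K$.  The entropy $\sum \pi_i \lambda_\ell(\pi_i)$, pulled back to $R$,
takes the value $\ell$ at $\ttau_\ell$ and $0$ at $\ttau_{\ell'}$ for every
other prime $\ell'$.  So these entropies are linearly independent.
\end{proof}

\section{When entropy is unique}
\label{sec:unique}

A ring $R$ is \demph{perfect} if for some prime $p$, we have $pR = 0$ and
the Frobenius map $a \mapsto a^p$ is bijective.

\begin{thm}
\label{thm:perfect}
Let $R$ be a commutative ring.  The following are equivalent:
\begin{enumerate}
\item there exists $H \in \Ent(R, R)$ such that for every $R$-module $M$,
every $M$-valued entropy is $\ppi \mapsto H(\ppi)m$ for a unique $m \in M$;
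\item $E(R)$ is free of rank one;
\item $R$ is a finite product of perfect rings.
\end{enumerate}
When $R$ is perfect of characteristic $p$, one can take $H(\ppi) =
h(\ppi)^{1/p}$.
\end{thm}

The proof uses the element $\xi_p = p - [p]$ of $E(R)$, which is defined
for every ring $R$.

\begin{lemma}
\label{lemma:nilp}
If $x \in R$ satisfies $x^2 = 0$ and $px = 0$, then $x\xi_p = 0$.
\end{lemma}

\begin{proof}
In $\widetilde{R}$ we have $[1 + x] = 1 + [x] + \br{1}{x}$, where
\[
[x]^2 = 0, \qquad \br{1}{x}^2 = 0, \qquad p\br{1}{x} = \br{p}{px} = 0.
\]
Since $(1 + x)^p = 1$ in $R$, it follows that
\[
1 = [1 + x]^p = (1 + [x])^p = 1 + p[x].
\]
Hence $x\xi_p = p[x] - [px] = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Theorem~\ref{thm:main}, condition~(i) says that some linear map $E(R)
\to R$ induces a bijection $\Hom(R, M) \to \Hom(E(R), M)$ for all $M$.
This is equivalent to~(ii), by the Yoneda lemma.

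That (iii) implies (ii) is essentially in~\cite{CuDe}, but a direct proof
is short.  By Lemma~\ref{lemma:product}, we may assume that $R$ is perfect
of characteristic $p$.  As $\br{a}{b}$ has square zero and is killed by
$p$,
\[
[a^p + b^p] = \bigl([a] + [b] + \br{a}{b}\bigr)^p = ([a] + [b])^p
\equiv [a^p] + [b^p] \pmod{p\widetilde{R}}.
\]
Every element of $R$ is a $p$th power, so $E(R)$ is generated by $\xi_p =
p$.  The linear map $\xi \mapsto \theta(\xi)^{1/p}$ sends this generator to
$1 \in R$, and is therefore an isomorphism.  This also proves the last
sentence of the theorem.

Now assume (ii).  By Lemma~\ref{lemma:char0}, $R$ has no homomorphism to a
field of characteristic $0$.  So $\Q \otimes R = 0$, that is, some positive
integer is zero in $R$.  By the Chinese remainder theorem and
Lemma~\ref{lemma:product}, we may assume that some prime $p$ is nilpotent
in $R$.  We show that $R$ is perfect.

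Let $\bar\theta$ be the composite of the natural surjection $E(R) \to
E(R/pR)$ with the map $\theta \from E(R/pR) \to R/pR$ of
Lemma~\ref{lemma:theta}.  Write $\xi_p = c\eta$, where $\eta$ is a basis
element of $E(R)$.  Then $1 = \bar\theta(\xi_p) = c^p\,\bar\theta(\eta)$.
So $c$ is a unit modulo the nilpotent ideal $pR$, hence a unit, and $\xi_p$
is itself a basis element.

By Lemma~\ref{lemma:nilp}, there is then no nonzero $x \in R$ with $x^2 =
px = 0$.  But if $R$ had a nonzero nilpotent, it would have a nonzero
element $y$ of square zero, and the last nonzero term of $y, py, p^2y,
\ldots$ would be such an $x$.  So $R$ is reduced.  In particular, $pR = 0$
and the Frobenius map is injective.  Finally, $\theta(a\xi_p) = a^p$ and
$\theta$ is surjective, so the Frobenius map is surjective.
\end{proof}

Taking $R = M = \Z/p\Z$ recovers Leinster's theorem.  That theorem mentions
only entropies with values in the ring itself, and does not assert that the
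constant is unique.  One might expect this weaker property to hold for many
more finite rings.  It does not.

\begin{thm}
\label{thm:artin}
Let $R$ be a commutative Artinian ring.  The following are equivalent:
\begin{enumerate}
\item there exists $H \in \Ent(R, R)$ such that every $R$-valued entropy is
$cH$ for some $c \in R$;
\item $R$ is a finite product of perfect fields of positive characteristic.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:perfect} shows that (ii) implies (i).  Assume (i).  By
Lemma~\ref{lemma:product} we may suppose that $R$ is local, with maximal
ideal $\mm$ and residue field $K$.  We have $E(K) \neq 0$, by
Lemma~\ref{lemma:theta} or Lemma~\ref{lemma:char0}.  If $\mm = 0$ then (i)
forces $E(K)$ to be one-dimensional, and Theorem~\ref{thm:perfect}
applies.

Suppose that $\mm \neq 0$, so that $X = \mm \setminus \mm^2$ is nonempty.
Writing $\len$ for length, put
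\[
d = \dim_K \Ent(R, K), \qquad r = \min_{a \in X} \len(R/aR),
\]
and let $N$ be the number of orbits of $R^\times$ on $X$.  We obtain a
contradiction by showing that $d \leq r$, that $r \leq N$, and that $N + 1
\leq d$.

First, write $H = \phi \circ H_R$ and let $\bb \subseteq R$ be the image of
$\phi$.  Embed $K$ in $R$ as a minimal nonzero ideal.  By (i), every linear
map $E(R) \to K$ is then a multiple of $\phi$, so it factors through $\bb$.
Hence for all $a \in X$,
\[
d \leq \len(\bb/\mm\bb) \leq \len(\bb/a\bb)
= \len\ker(a \from \bb \to \bb)
\leq \len\ker(a \from R \to R) = \len(R/aR).
\]
(This bound on the number of generators of an ideal is standard;
see~\cite{Wata}.)  So $d \leq r$.

Second, if $\mm$ is principal then $r = 1 \leq N$.  If $\mm$ is not
principal and $K$ is infinite then $\mm/\mm^2$ contains infinitely many
lines, so $N$ is infinite.  If $K$ is finite, with $q$ elements, then $R$
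is finite.  The orbit of $a \in X$ is $aR \setminus a\mm$, which has at
most $(1 - 1/q)\,q^{-r}\,\#R$ elements, whereas $X$ has at least $(1 -
1/q)\,q^{-1}\,\#R$.  So $N \geq q^{r - 1} \geq r$.

Third, for $a \in X$ define $\partial_a \from R \to K$ by $\partial_a(ua) =
u \bmod \mm$ for $u \in R^\times$, and $\partial_a = 0$ outside the orbit
of $a$.  This is well-defined, since $a \neq 0$.  It is a nonlinear
derivation: if $x$ and $y$ are both units or both in $\mm$ then each side
of the Leibniz rule is $0$, while if $x$ is a unit and $y \in \mm$ then
each side is $x\partial_a(y)$.  For $b \in \mm$ we have $H_{\partial_a}(b,
1 - b) = \partial_a(b)$.  So, choosing one $a$ from each orbit, we get $N$
linearly independent elements of $\Ent(R, K)$.  All of them vanish on
distributions whose entries are units.

On the other hand, take a nonzero $I \in \Ent(K, K)$.  Since zeros can be
deleted, $I$ is nonzero on some distribution with no zero entries, and this
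lifts to a distribution over $R$ whose entries are units.  So the pullback
of $I$ to $R$ is independent of the entropies $H_{\partial_a}$, giving $N +
1 \leq d$.
\end{proof}

The word `Artinian' cannot be replaced by `Noetherian'
(Remark~\ref{rmk:hensel}).

\section{Entropy modulo an integer}
\label{sec:mod}

By Lemma~\ref{lemma:product}, entropy modulo an integer reduces to entropy
modulo prime powers.  The higher powers behave quite differently from the
first: every entropy comes from a nonlinear derivation on the ring itself.

\begin{thm}
\label{thm:mod}
Let $k \geq 2$, let $R = \Z/p^k\Z$, and let $M$ be an $R$-module.  For
each $e \in M$ with $p^{k - 1}e = 0$ and each homomorphism $\lambda \from
R^\times \to M$, there is a nonlinear derivation $\partial \from R \to M$
given by
\begin{equation}
\label{eq:partial}
\partial(p^i u) = i p^{i - 1} u e + p^i u \lambda(u)
\qquad (i \geq 0, \ u \in R^\times),
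\end{equation}
the first term being $0$ when $i = 0$.  Every $M$-valued entropy over $R$
is $H_\partial$ for a unique such pair $(e, \lambda)$.  Consequently,
\[
E(R) \cong \Z/p^{k - 1}\Z \oplus U,
\]
where $U = 1 + pR$ is the Sylow $p$-subgroup of $R^\times$.
\end{thm}

\begin{proof}
The right-hand side of~\eqref{eq:partial} vanishes for $i \geq k$.  For $i
< k$, the element $p^i u$ determines $i$, and determines $u$ up to a factor
$w \equiv 1 \pmod{p^{k - i}}$.  Replacing $u$ by $uw$ does not change the
first term, since $p^{k - 1}e = 0$.  Nor does it change the second, since
$p^i w = p^i$ and $p^i\lambda(w) = \lambda(w^{p^i}) = \lambda(1) = 0$.  So
$\partial$ is well-defined, and the Leibniz rule follows directly from the
formula.

Lemma~\ref{lemma:nilp} with $x = p^{k - 1}$ gives $p^{k - 1}\xi_p = 0$.
Hence in $\widetilde{R}$,
\[
p^k = ([p] + \xi_p)^k = [p^k] + kp^{k - 1}\xi_p = 0.
\]
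So there is a ring homomorphism $R \to \widetilde{R}$, necessarily a
section.  By Theorem~\ref{thm:main} and Lemma~\ref{lemma:split}, every
entropy is $H_\partial$ for some nonlinear derivation $\partial$.  It is
unique, because an additive map on $R$ that vanishes at $1$ is zero.

The Leibniz rule forces $\partial$ to have the form~\eqref{eq:partial},
with $e = \partial(p)$ and $\lambda(u) = u^{-1}\partial(u)$.  The unit $w =
1 + p^{k - 1}$ satisfies $pw = p$ and $w^p = 1$, so
\[
e = \partial(pw) = we + pw\lambda(w) = we,
\]
giving $p^{k - 1}e = 0$.  Finally, $M$ is killed by $p^k$, so $\lambda$
amounts to a homomorphism $U \to M$.  We have identified $\Hom(E(R), M)$
with $\Hom(\Z/p^{k - 1}\Z \oplus U, M)$ naturally in $M$, which proves the
last statement.
\end{proof}

\begin{cor}
Let $n = p_1^{k_1} \cdots p_t^{k_t}$, with the $p_j$ distinct primes and
$k_j \geq 1$.  The number of $\Z/n\Z$-valued entropies over $\Z/n\Z$ is
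\[
\prod_{j = 1}^t p_j^{\max\{1, \, 2k_j - 2\}}.
\]
They are the multiples of a single entropy if and only if $n$ is
squarefree.
\end{cor}

\begin{proof}
A finite $\Z/n\Z$-module has the same order as its dual, and the order of
$E(\Z/n\Z)$ is given by Lemma~\ref{lemma:product} and
Theorems~\ref{thm:perfect} and~\ref{thm:mod}.  The second statement is a
case of Theorem~\ref{thm:artin}.
\end{proof}

\begin{example}
For a distribution mod~$4$, let $n_j$ be the number of entries equal to
$j$.  The four entropies mod~$4$ are $0$, $2n_2$, $2n_3$ and $2(n_2 +
n_3)$.  The last is twice Leinster's entropy of the reduction mod~$2$.
\end{example}

\section{\texorpdfstring{$p$}{p}-adic entropy}
\label{sec:padic}

Let $\log \from \Q_p^\times \to \Q_p$ be the $p$-adic logarithm, normalized
by $\log p = 0$.  Put $q = p$ if $p$ is odd and $q = 4$ if $p = 2$, so that
$q^{-1}\log \from \Z_p^\times \to \Z_p$ is surjective with finite kernel.
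Define entropies over $\Q_p$ by
\[
H_{\log}(\ppi) = -\sum \pi_i \log \pi_i,
\qquad
H_v(\ppi) = \sum \pi_i v_p(\pi_i).
\]
Both are continuous, since $x \log x$ and $x v_p(x)$ tend to $0$ with $x$.
For $\ell \neq p$ we have
\begin{equation}
\label{eq:test}
H_{\log}(\ttau_\ell) = -\ell\log\ell \neq 0, \quad
H_v(\ttau_\ell) = 0, \qquad
H_{\log}(\ttau_p) = 0, \quad
H_v(\ttau_p) = p,
\end{equation}
so they are linearly independent.  We begin with the integral case, where
no regularity need be assumed.

\begin{thm}
\label{thm:Zp}
Let $A$ be either $\Z_p$ or its subring of elements algebraic over $\Q$.
Then $\Ent(A, \Z_p)$ is the free $\Z_p$-module on $H_{\log}/q$ and $H_v/p$.
\end{thm}

\begin{proof}
Both entropies take values in $\Z_p$, and they are independent
by~\eqref{eq:test}.  To see that they span, let $I \in \Ent(A, \Z_p)$.

In both cases, $A$ is a discrete valuation ring with uniformizer $p$, and
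$A/p^kA = \Z/p^k\Z$ for all $k \geq 1$.  Put $B = \widetilde{A}/p^kE(A)$.
The subring $\Z + p^kB$ of $B$ maps onto $A$.  It also maps injectively: if
$m + p^kb$ maps to $0$, then $m = p^km'$ for an integer $m'$, and $m' + b$
maps to $0$ because $A$ is torsion-free, so $p^k(m' + b) = 0$ in $B$.
Hence $B \to A$ has a section that is a ring homomorphism.

By Lemma~\ref{lemma:split}, the reduction of $I$ mod~$p^k$ is
$H_{\partial_k}$ for a nonlinear derivation $\partial_k \from A \to
\Z/p^k\Z$.  This is unique, since an additive map $A \to \Z/p^k\Z$
vanishing at $1$ is zero.  So the $\partial_k$ are compatible, and $I =
H_\partial$ for a nonlinear derivation $\partial \from A \to \Z_p$.  By the
Leibniz rule, $\partial$ is given by the formula~\eqref{eq:partial}, for
some $e \in \Z_p$ and some homomorphism $\lambda \from A^\times \to \Z_p$.

Each $u \in 1 + qp^kA$ is the $p^k$th power of $\exp(p^{-k}\log u) \in
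A^\times$, so $\lambda(u) \in p^k\Z_p$.  Thus $\lambda$ is continuous, and
extends to a continuous homomorphism on the closure $\Z_p^\times$ of
$A^\times$.  It follows that $\lambda = cq^{-1}\log$ for some $c \in \Z_p$,
and $I = -cH_{\log}/q + eH_v/p$.
\end{proof}

\begin{cor}
Let $(I \from \Pi_n(\Q_p) \to \Q_p)_{n \geq 1}$ satisfy the chain rule.
The following are equivalent:
\begin{enumerate}
\item $I$ is continuous;
\item $I$ is bounded on $\Pi_3(\Z_p)$;
\item $I = cH_{\log} + c'H_v$ for some $c, c' \in \Q_p$.
\end{enumerate}
\end{cor}

\begin{proof}
We have seen that (iii) implies (i), and (i) implies (ii) by compactness.
Assume (ii).  After scaling, we may suppose that $I(\Pi_3(\Z_p)) \subseteq
\Z_p$.  Writing $I = \phi \circ H_{\Q_p}$, we have
\begin{equation}
\label{eq:three}
\phi\br{a}{b} = I(a, b, 1 - a - b) - I(a + b, 0, 1 - a - b).
\end{equation}
The universal entropy of a distribution over $\Z_p$ is a sum of elements
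$\br{a}{b}$ with $a, b \in \Z_p$, so $I$ restricts to an element of
$\Ent(\Z_p, \Z_p)$.  By Theorem~\ref{thm:Zp}, after subtracting a
combination of $H_{\log}$ and $H_v$ we may assume that this restriction is
$0$.  Then~\eqref{eq:three} gives $\phi\br{a}{b} = 0$ for $a, b \in \Z_p$.
Since $p^k\br{a}{b} = \br{p^ka}{p^kb}$, the same holds for all $a, b \in
\Q_p$.  So $I = 0$.
\end{proof}

\begin{remark}
For odd $p$, Leinster's entropy is the reduction of a $p$-adic one.  Indeed,
$\log u \equiv 1 - u^{p - 1} \pmod{p^2}$ for $u \in \Z_p^\times$, and it
follows that $a(v_p(a) + \log a) \equiv a - a^p \pmod{p^2}$ for all $a \in
\Z_p$.  Hence for distributions $\ppi$ over $\Z_p$,
\[
H_p(\ppi \bmod p) = \frac{H_v(\ppi) - H_{\log}(\ppi)}{p} \bmod p.
\]
For $p = 2$ there is no such lift, since $H_{\log}$ and $H_v$ vanish at
$(1, 1, -1)$ and $H_2$ does not.
\end{remark}

\begin{remark}
\label{rmk:hensel}
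Let $A$ be the ring of algebraic elements of $\Z_p$, and let $I \in \Ent(A,
A)$.  By Theorem~\ref{thm:Zp}, $I = cH_{\log} + eH_v/p$ for some $c, e \in
\Q_p$.  By~\eqref{eq:test}, $e \in A$ and $c\log\ell$ is algebraic for all
$\ell \neq p$.  Mahler~\cite{Mahl} proved that a ratio of nonzero $p$-adic
logarithms of algebraic elements of $\Z_p^\times$ is either rational or
transcendental.  For two distinct primes other than $p$ the ratio is not
rational, by unique factorization.  So $c = 0$, and $\Ent(A, A)$ is free on
$H_v/p$.  Thus the Noetherian ring $A$ satisfies condition~(i) of
Theorem~\ref{thm:artin} but not condition~(ii).
\end{remark}

We end with an application of Theorem~\ref{thm:main} to a rig that is not a
ring.  Leinster showed that for distributions with rational entries whose
denominators are prime to $p$, the real Shannon entropy determines the
entropy mod~$p$ (\cite{Lein}, Theorem~7.2).  In fact it determines every
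entropy, including all those mod~$p^k$ and over $\Z_p$.

\begin{propn}
Let $S = \Z_{(p)} \cap [0, \infty)$.  If two distributions over $S$ have
the same real Shannon entropy, then every entropy over $S$, with values in
any module, takes the same value on them.
\end{propn}

\begin{proof}
The rig $S$ has enough units, and $S^\pm = \Z_{(p)}$.  Integers prime to
$p$ are units of $\widetilde{S}$, so $\widetilde{S} \to \Z_{(p)}$ has a
section that is a ring homomorphism.  By Theorem~\ref{thm:main} and
Lemma~\ref{lemma:split}, every entropy over $S$ is of the form
$H_\partial$.  The Leibniz rule gives
\[
H_\partial(\ppi) = \sum_\ell c_\ell(\ppi)\,\partial(\ell),
\qquad\text{where}\quad
c_\ell(\ppi) = \sum_i \frac{\pi_i v_\ell(\pi_i)}{\ell} \in \Z_{(p)}.
\]
The real Shannon entropy of $\ppi$ is $-\sum_\ell c_\ell(\ppi)\,\ell\ln
\ell$.  As the numbers $\ln\ell$ are linearly independent over $\Q$, it
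determines every $c_\ell(\ppi)$.
\end{proof}

\end{document}
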